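\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\acls}[1]{\lvert -K_{#1}\rvert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Vol}{Vol}

\title[ACyl Calabi--Yau 3--folds from compact K\"ahler metrics]
{Asymptotically cylindrical Calabi--Yau 3--folds from compact K\"ahler metrics}
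\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Corti--Haskins--Nordstr\"om--Pacini
that weak Fano 3--folds give rise to asymptotically cylindrical (ACyl)
Calabi--Yau 3--folds. The proof includes the underlying analytic existence
theorem, in every dimension, with prescribed K\"ahler class, prescribed limit
and exponential convergence.

The ACyl metric is a limit of metrics supplied by Yau's theorem on the
compactification. Although their volumes diverge, their potentials can be
bounded using the ordinary Sobolev inequality of one fixed compact manifold.
No Fredholm theory, weighted Sobolev inequality or continuity method on a
noncompact manifold is needed.
\end{abstract}

\maketitle

\section{Introduction}

Yau's solution of the Calabi conjecture~\cite{yau} reduces the construction of
compact Ricci-flat K\"ahler manifolds to complex geometry. There is a similar
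reduction for manifolds with a cylindrical end. If a compact K\"ahler manifold
$Z$ fibres over $\PP^1$ with a smooth connected anticanonical fibre $S$, then
$V=Z\setminus S$ carries Calabi--Yau metrics that converge exponentially to
$\R^+\times\Sph^1\times S$. In dimension three these asymptotically cylindrical
(ACyl) manifolds are the pieces from which Kovalev~\cite{kovalev} assembled
compact $\mathrm{G}_2$--manifolds, and the exponential rate is needed for the
gluing.

Kovalev obtained $Z$ by blowing up a Fano 3--fold.
Corti--Haskins--Nordstr\"om--Pacini~\cite{chnp} showed that one may start from
almost any \emph{weak Fano} 3--fold, and this enlarged the supply of examples
enormously. Their existence result has an analytic part
\cite[Theorem~2.6]{chnp}, which produces the metric on $V$, and a geometric
part \cite[Proposition~4.24]{chnp}, which produces $Z$. We prove both: see
Theorems~\ref{thm:acyl} and~\ref{thm:weakfano}. We do not revisit the
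enumeration of examples or the cohomological and moduli results
of~\cite{chnp}.

Nearly all of the difficulty is in the analytic part. Complete Ricci-flat
metrics on $V$ were first found by Tian--Yau~\cite{tianyau}. The first full
proof with exponential convergence is due to
Haskins--Hein--Nordstr\"om~\cite[Theorems~D and~4.1]{hhn}, and \cite{chnp}
quotes it. It is the simplest earlier proof known to us; the recent extension
by Chen--Wei~\cite{chenwei} also rests on \cite[Theorem~4.1]{hhn}. Besides the
higher order estimates from the compact case and an energy argument for the
decay, it uses:
\begin{enumerate}
\item[(a)] a background metric, glued together so as to be positive and to
satisfy an integral condition;
\item[(b)] the Lockhart--McOwen theory of the Laplacian on weighted H\"older
spaces, and a continuity method in those spaces;
\item[(c)] a weighted Sobolev inequality on the noncompact manifold, and a
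Moser iteration with weights.
\end{enumerate}

We keep the higher order estimates and the energy argument, and replace
(a)--(c) as follows. Let $w\colon V\to\C$ be the fibration and let $\kappa$ be
a K\"ahler form on $Z$ that is Ricci-flat on $S$. Consider
\[
\omega_\eps=\kappa+
\frac{\frac i2\,dw\wedge d\bar w}{(a+|w|^2)(1+\eps^2|w|^2)} .
\]
For $\eps=0$ this is the background metric. It is positive for every $a>0$,
and the integral condition is a linear equation for $\log a$. For $\eps>0$ it
is a K\"ahler form on the compact manifold $Z$, so Yau's theorem takes the
place of~(b). The main point is what takes the place of~(c). Since
$\omega_\eps\geq\kappa$, the usual integration by parts controls the gradient
of the potential in the \emph{fixed} metric $\kappa$. Measured against
$\kappa^n$, the error in the volume form is at most a constant times the
inverse distance to $S$, and a one-variable Hardy inequality absorbs this. A
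uniform bound for the potential then follows in a few lines: see
Proposition~\ref{prop:c0}.

The individual tools are old. Smoothing a pole of the volume form and passing
to a limit is a device from Yau~\cite{yau}. The level set argument is that of
De~Giorgi and Stampacchia~\cite{stampacchia}. The energy argument for the decay
follows Hein~\cite{hein} and Haskins--Hein--Nordstr\"om~\cite{hhn}, and varying
$a$ is an explicit way of adding a potential of linear growth, as is done with
cut-offs in~\cite{hhn,chenwei}. What we have not found elsewhere is the use of
the family $\omega_\eps$ together with an estimate in the fixed metric.
The fibration, which is a hypothesis in~\cite{chnp}, is used throughout. We
make no claim about the orbifold and non-fibred cases that~\cite{hhn} also
covers.

The paper is arranged as follows. Section~\ref{sec:acyl} gives the definitions
and states the analytic theorem. Section~\ref{sec:prelim} lists the classical
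facts about compact manifolds that we use. Section~\ref{sec:proof} contains the
proof, and Section~\ref{sec:fano} applies the result to weak Fano 3--folds.

\section{Asymptotically cylindrical Calabi--Yau manifolds}
\label{sec:acyl}

\begin{convention}
Ambient manifolds are connected. We put $d^c=\frac i2(\bar\partial-\partial)$,
so that $dd^c=i\partial\bar\partial$. The letter $C$ denotes a positive constant
that may change from line to line, and that never depends on the parameter
$\eps$.
\end{convention}

A \emph{Calabi--Yau structure} on a complex $n$--fold consists of a K\"ahler
form $\omega$ and a holomorphic $n$--form $\Omega$ with
\begin{equation}\label{eq:normal}
\omega^n=n!\,i^{n^2}2^{-n}\,\Omega\wedge\overline\Omega .
\end{equation}
Being holomorphic and of constant length, $\Omega$ is then parallel, and so
$\omega$ is Ricci-flat. A Calabi--Yau structure $(\omega_S,\Omega_S)$ on a
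compact $(n-1)$--fold $S$ determines one on the cylinder
$V_\infty=\R^+\times\Sph^1\times S$, namely
\begin{equation}\label{eq:cyl}
\omega_\infty=dt\wedge d\vartheta+\omega_S,\qquad
\Omega_\infty=(d\vartheta-i\,dt)\wedge\Omega_S ,
\end{equation}
where $t\in\R^+$ and $\vartheta\in\R/2\pi\mathbb{Z}$. For a tensor $\alpha$ on
$V_\infty$ we write $\alpha=O(e^{-\lambda t})$ to mean that
$|\nabla^k\alpha|\leq C_ke^{-\lambda t}$ in the product metric for
\emph{every} $k\geq0$.

\begin{definition}[{\cite[Definition~2.4]{chnp}}]\label{def:acyl}
A complete Calabi--Yau manifold $(V,\omega,\Omega)$ is \emph{ACyl} with limit
\eqref{eq:cyl} if the complement of a compact set can be identified smoothly
with $V_\infty$ in such a way that
\[
\omega-\omega_\infty=d\varrho,\qquad \Omega-\Omega_\infty=d\varsigma,\qquad
\varrho,\varsigma=O(e^{-\lambda t}),
\]
for some forms $\varrho$, $\varsigma$ and some $\lambda>0$.
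\end{definition}

The primitives come for free.

\begin{lemma}\label{lem:primitive}
A closed form $\alpha=O(e^{-\lambda t})$ on $V_\infty$, where $\lambda>0$, has
a primitive that is $O(e^{-\lambda t})$.
\end{lemma}

\begin{proof}
Let $\tau_s$ be the translation $t\mapsto t+s$. By Cartan's formula,
$-\int_0^\infty\tau_s^*(\iota_{\partial_t}\alpha)\,ds$ is such a primitive.
\end{proof}

The following is \cite[Theorem~2.6]{chnp}, with the class of the metric made
explicit.

\begin{theorem}\label{thm:acyl}
Suppose that $f\colon Z\to\PP^1$ is a holomorphic map from a compact K\"ahler
$n$--fold, and that the fibre $S=f^*(\infty)$ is smooth, connected, reduced and
anticanonical. Let $(\omega_S,\Omega_S)$ be a Calabi--Yau structure on $S$, and
let $\kk$ be a K\"ahler class on $Z$ with $\kk|_S=[\omega_S]$. Then
$V=Z\setminus S$ has an ACyl Calabi--Yau structure $(\omega,\Omega)$ with limit
\eqref{eq:cyl} and with $\omega\in\kk|_V$.
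\end{theorem}

\section{Analytic preliminaries}
\label{sec:prelim}

Everything in this section is classical, and concerns compact manifolds or
balls in $\C^n$. Apart from these facts we use only the Poincar\'e inequality
and interior estimates for linear elliptic equations~\cite{gt}.

\subsection*{The Sobolev inequality}
On a compact Riemannian manifold of real dimension $2n$, every Lipschitz
function $v$ that vanishes on at least half of the volume satisfies
\begin{equation}\label{eq:sobolev}
\|v\|_{L^{2n/(2n-1)}}\leq C\|dv\|_{L^1}.
\end{equation}
Indeed, the Sobolev--Poincar\'e inequality \cite[Chapter~2]{hebey} gives this
bound for $v$ minus its mean, and restricting to $\{v=0\}$ then bounds the mean.

\subsection*{The Monge--Amp\`ere equation on a compact manifold}

\begin{theorem}[Yau~\cite{yau}]\label{thm:yau}
Let $(Z,\omega)$ be a compact K\"ahler $n$--fold and $\mu$ a smooth positive
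volume form with $\int_Z\mu=\int_Z\omega^n$. Then there is a smooth function
$u$ with $\omega+dd^cu>0$ and $(\omega+dd^cu)^n=\mu$.
\end{theorem}

\begin{definition}
A family of pairs $(\omega,\mu)$ on $Z$ has \emph{bounded geometry} if, for each
pair, every point is the centre of a holomorphic coordinate ball of radius
$\delta$ on which $\omega\geq\delta\,\omega_{\C^n}$,
$\mu\geq\delta\,\omega_{\C^n}^n$, and the coefficients of $\omega$ and $\mu$
have $C^k$ norm at most $A_k$ for all $k\geq 0$. The constants $\delta>0$ and
$A_k$ must be independent of the pair and of the point.
\end{definition}

\begin{prop}[Higher order estimates]\label{prop:higher}
Suppose that a family of pairs as in Theorem~\ref{thm:yau} has bounded geometry,
and that the solutions $u$ are uniformly bounded. Then, uniformly in the family,
\[
C^{-1}\omega\leq\omega+dd^cu\leq C\omega,\qquad
|\nabla_\omega^ku|_\omega\leq C_k\quad(k\geq0).
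\]
\end{prop}

\begin{proof}
We recall the standard argument, to make clear that volume and diameter do not
enter. Put $\omega'=\omega+dd^cu$ and $\Delta'=\tr_{\omega'}dd^c$. The pointwise
Aubin--Yau inequality \cite[Chapter~2]{siu} reads
\[
\Delta'\log\tr_\omega\omega'\geq
-B\tr_{\omega'}\omega-\frac{\tr_\omega\Ric(\omega')}{\tr_\omega\omega'},
\]
where $B$ depends only on $n$ and a bound for the curvature of $\omega$. The
form $\Ric(\omega')$ is determined by $\mu$ and is bounded with respect to
$\omega$. As $\tr_\omega\omega'\cdot\tr_{\omega'}\omega\geq1$, the right-hand
side is at least $-A\tr_{\omega'}\omega$ for a uniform $A>0$. Hence
\[
\Delta'\bigl(\log\tr_\omega\omega'-(A+1)u\bigr)\geq\tr_{\omega'}\omega-n(A+1).
\]
At a maximum of the function in brackets $\tr_{\omega'}\omega$ is therefore
bounded. So is $\tr_\omega\omega'$, because $\omega'^n/\omega^n$ is bounded
above and below. Since $u$ is bounded, $\tr_\omega\omega'\leq C$ everywhere,
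and the first claim follows.

Now let $\varphi$ be a smooth strictly plurisubharmonic function on a ball, with
$\det(\varphi_{j\bar k})=e^G$. The Evans--Krylov estimate
\cite[Theorem~3.1]{blocki} and the Schauder estimates bound each $C^k$ norm of
$\varphi$ on a smaller ball in terms of $\sup|\varphi|$, $\sup\Delta\varphi$ and
the $C^l$ norms of $G$. Apply this to $u$ plus a uniformly bounded local
potential for $\omega$.
\end{proof}

\section{ACyl Calabi--Yau metrics from compact K\"ahler metrics}
\label{sec:proof}

In this section we prove Theorem~\ref{thm:acyl}. Write $w\colon V\to\C$ for the
restriction of $f$, and put $z=1/w$. Forms on $\PP^1$ are identified with their
pull-backs.

\subsection{The background metric}

We start with a standard extension lemma.

\begin{lemma}\label{lem:kappa}
There is a K\"ahler form $\kappa$ on $Z$ with $\kappa|_S=\omega_S$ and
$[\kappa]|_V=\kk|_V$.
\end{lemma}

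\begin{proof}
Take a K\"ahler form $\kappa'\in\kk$. By the $dd^c$--lemma on $S$ there is a
function $\psi\in C^\infty(Z)$ with $(\kappa'+dd^c\psi)|_S=\omega_S$. Over a
small closed disc about $\infty$, the map $f$ is a submersion and
$\kappa'+dd^c\psi$ is positive on the fibres. Let $\sigma\colon\PP^1\to[0,1]$ be
smooth and supported in this disc, with $\sigma(\infty)=1$. On each fibre over
the disc, $\kappa'+dd^c(\sigma\psi)$ restricts to a convex combination of two
positive forms; elsewhere it equals $\kappa'$. It therefore becomes K\"ahler on
adding a large multiple of the Fubini--Study form of $\PP^1$. That form
restricts to zero on $S$ and is exact on $V$.
\end{proof}

Rescale $w$ so that $f$ is a submersion over $D=\{|z|\leq1\}$, and fix a smooth
trivialisation $f^{-1}(D)\cong D\times S$ that is the identity on $S$. Setting
$z=e^{-t-i\vartheta}$ identifies $\{|w|>1\}\subset V$ with $V_\infty$. A smooth
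form on $D\times S$ that pulls back to zero on $\{0\}\times S$ is $O(e^{-t})$,
since locally it is a sum of smooth forms multiplied by $z$, $\bar z$, $dz$ or
$d\bar z$.

As $S$ is anticanonical, there is a meromorphic $n$--form $\Omega$ on $Z$ with
divisor $-S$. On $D\times S$ we can write
\[
\Omega=i\,\frac{dz}{z}\wedge\Omega'=(d\vartheta-i\,dt)\wedge\Omega'
\]
with $\Omega'$ smooth. Up to a constant, $\Omega'|_S$ is the residue of
$\Omega$, a holomorphic volume form on $S$. So we may scale $\Omega$ to make
$\Omega'|_S=\Omega_S$. Let $\mu$ be the right-hand side of \eqref{eq:normal}.
Then $|z|^2\mu$ is a smooth positive volume form on $D\times S$, and
\eqref{eq:normal} for $(\omega_S,\Omega_S)$ gives
\begin{equation}\label{eq:residue}
|z|^2\mu=n\,\tfrac i2\,dz\wedge d\bar z\wedge\kappa^{n-1}
\quad\text{at points of }S.
\end{equation}

For $a>0$ consider the area form of Hamilton's cigar,
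\[
\beta_a=\frac{\frac i2\,dw\wedge d\bar w}{a+|w|^2}
=\frac{\frac i2\,dz\wedge d\bar z}{|z|^2(1+a|z|^2)}
=\frac{dt\wedge d\vartheta}{1+ae^{-2t}},
\]
and define a function $h_a$ on $V$ by
\[
h_a\,\kappa^n=\mu-n\beta_a\wedge\kappa^{n-1}.
\]
By \eqref{eq:residue}, $|z|^2h_a$ extends smoothly over $S$ and vanishes there.
Thus
\begin{equation}\label{eq:h}
|h_a|\leq C(1+|w|),
\end{equation}
with $C$ depending on $a$. In particular $h_a$ is integrable against $\kappa^n$.
All smooth fibres have the same volume, so integration over the fibres yields
\[
\int_V(h_a-h_1)\,\kappa^n
=n\int_\C(\beta_1-\beta_a)\int_S\omega_S^{n-1}
=n\pi\log a\int_S\omega_S^{n-1}.
\]
Hence there is exactly one $a>0$ for which
\begin{equation}\label{eq:balance}
\int_V(h_a-1)\,\kappa^n=0 .
\end{equation}
Fix this $a$, drop it from the notation, and put $\omega_0=\kappa+\beta$.
This is a K\"ahler form on $V$ in the class $\kk|_V$. Since $\kappa-\omega_S$
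and $\Omega'-\Omega_S$ pull back to zero on $\{0\}\times S$, we have
\begin{equation}\label{eq:model}
\omega_0-\omega_\infty=O(e^{-t}),\qquad
\Omega-\Omega_\infty=O(e^{-t}),\qquad
\mu-\omega_0^n=O(e^{-t}),
\end{equation}
the third estimate being a consequence of the first two. The $(0,1)$--vectors
are the kernel of $\Omega$, so the complex structure and the metric of
$\omega_0$ also differ from those of the cylinder by $O(e^{-t})$. In particular
$\omega_0$ is complete.

\subsection{Closing up the end}

For $0<\eps\leq1$ put
\[
\chi_\eps=\frac1{1+\eps^2|w|^2}=\frac{|z|^2}{|z|^2+\eps^2},\qquad
\omega_\eps=\kappa+\chi_\eps\beta,\qquad
\mu_\eps=\chi_\eps\mu+c_\eps\kappa^n ,
\]
where the constant $c_\eps$ is determined by
$\int_Z\mu_\eps=\int_Z\omega_\eps^n$. The factor $\chi_\eps$ cancels the poles
along $S$. Thus $\omega_\eps\geq\kappa$ is a K\"ahler form on $Z$, and
$\chi_\eps\mu$ is a smooth positive volume form on $Z$. Because
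$\beta\wedge\beta=0$,
\begin{equation}\label{eq:error}
\mu_\eps-\omega_\eps^n=(\chi_\eps h-1+c_\eps)\,\kappa^n .
\end{equation}
By \eqref{eq:balance} and dominated convergence, $c_\eps\to0$ as $\eps\to0$.
Since $\chi_\eps\mu\geq\chi_1\mu\geq C^{-1}\kappa^n$, we have
$\mu_\eps\geq\frac12\chi_\eps\mu$ for all small $\eps$, and from now on we
consider only these $\eps$. On compact subsets of $V$, the pair
$(\omega_\eps,\mu_\eps)$ converges smoothly to $(\omega_0,\mu)$.

\begin{lemma}\label{lem:bounded}
The family $(\omega_\eps,\mu_\eps)$ has bounded geometry.
\end{lemma}

\begin{proof}
Outside any fixed neighbourhood of $S$, charts independent of $\eps$ will do.
Cover $S$ by finitely many holomorphic charts $(z,y)$ with $y\in\C^{n-1}$. At a
point $(z_0,y_0)$ near $S$, substitute
\[
z=z_0+\rho\zeta,\qquad \rho=(|z_0|^2+\eps^2)^{1/2},
\]
and let $(\zeta,y-y_0)$ range over a ball of small fixed radius at most
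$\frac12$. The function
\[
q=\frac{|z|^2+\eps^2}{\rho^2}
=\Bigl|\frac{z_0}\rho+\zeta\Bigr|^2+\frac{\eps^2}{\rho^2}
\]
is a quadratic polynomial with bounded coefficients, and takes values in
$[\frac14,\frac94]$. In the new coordinates
\[
\chi_\eps\beta=\frac{\frac i2\,d\zeta\wedge d\bar\zeta}{q\,(1+a|z|^2)},
\]
and the density of $\chi_\eps\mu$ is $1/q$ times a fixed smooth positive
function of $(z,y)$. As $\rho$ is bounded, the coefficients of these forms and
of $\kappa$ are bounded in every $C^k$. The lower bounds follow from
$\kappa\geq C^{-1}\sum i\,dy_j\wedge d\bar y_j$ and
$\mu_\eps\geq\frac12\chi_\eps\mu$.
\end{proof}

\subsection{The uniform estimate}

The next result is the heart of the proof. It requires no upper bound on
$\omega$.

\begin{prop}\label{prop:c0}
Let $\omega$ and $\omega'=\omega+dd^cu$ be K\"ahler forms on $Z$ such that
\[
\omega\geq\kappa,\qquad |\omega'^n-\omega^n|\leq A(1+|w|)\,\kappa^n .
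\]
Then $\osc u\leq C$, where $C$ depends only on $A$ and $(Z,\kappa,w)$.
\end{prop}

\begin{proof}
Norms, volumes and integrals of functions are taken with respect to $\kappa$.
Every Lipschitz function $v\geq0$ on $Z$ satisfies the Hardy inequality
\begin{equation}\label{eq:hardy}
\int_Z(1+|w|)\,v\leq C\int_Z(v+|dv|).
\end{equation}
To see this, work on $D\times S$ with $r=|z|=1/|w|$. The integral of
$\partial_r\bigl(r(1-r)v\bigr)$ over $[0,1]$ is zero, so
\[
\int_0^1\frac vr\;r\,dr\leq\int_0^1\bigl(2v+|\partial_rv|\bigr)\,r\,dr .
\]
Now integrate over $\Sph^1\times S$, and note that $|w|\leq1$ on the rest of
$Z$.

Add a constant to $u$ so that each of $\{u>0\}$ and $\{u<0\}$ has at most half
the volume of $Z$. For $s\geq0$ put
\[
v=\max(u-s,0),\qquad m(s)=\Vol\{u>s\},\qquad \Phi(s)=\int_Zv=\int_s^\infty m .
\]
We have $\omega'^n-\omega^n=dd^cu\wedge\Theta$, where
$\Theta=\sum_{j=0}^{n-1}\omega'^j\wedge\omega^{n-1-j}$ is closed and
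$\Theta\geq\omega^{n-1}\geq\kappa^{n-1}$. Integrating by parts, and then using
\eqref{eq:hardy} and \eqref{eq:sobolev}, we find
\begin{align*}
\int_Z|dv|^2&\leq C\int_Zdv\wedge d^cv\wedge\Theta
=-C\int_Zv\,(\omega'^n-\omega^n)\\
&\leq C\int_Z(1+|w|)\,v\leq C\int_Z|dv| .
\end{align*}
By Cauchy--Schwarz, $\bigl(\int|dv|\bigr)^2\leq m\int|dv|^2$. Hence
$\int|dv|\leq Cm$, and H\"older's inequality and \eqref{eq:sobolev} give
\[
\Phi\leq m^{1/2n}\,\|v\|_{L^{2n/(2n-1)}}\leq C\,m^{(2n+1)/2n}.
\]
In particular $\Phi(0)\leq C$. Since $\Phi$ is Lipschitz with $\Phi'=-m$ almost
everywhere, the same inequality says that
\[
\bigl(\Phi^{1/(2n+1)}\bigr)'\leq-1/C
\]
almost everywhere on $[0,\sup u)$. As $\Phi\geq0$, this forces $\sup u\leq C$.
Taking $v=\max(-u-s,0)$ instead changes only the sign in the integration by
parts, and gives $\inf u\geq-C$.
\end{proof}

\subsection{Exponential decay}

\begin{prop}\label{prop:decay}
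Let $u$ be a function on $V$ that is bounded, together with all its
derivatives, with respect to $\omega_0$. Suppose that $\omega=\omega_0+dd^cu$
is positive and that $\omega^n=\mu$. Then $du=O(e^{-\lambda t})$ for some
$\lambda\in(0,1)$.
\end{prop}

\begin{proof}
The form $\Theta=\sum_{j=0}^{n-1}\omega^j\wedge\omega_0^{n-1-j}$ is closed, is
bounded with all derivatives, and satisfies $\Theta\geq\omega_0^{n-1}$. By
\eqref{eq:model},
\begin{equation}\label{eq:linear}
dd^cu\wedge\Theta=\mu-\omega_0^n=O(e^{-t}).
\end{equation}
Let $X=\Sph^1\times S$ and $X_T=\{T\}\times X$. Put $I(T)=\int_{X_T}|du|^2$,
and let $b$ be the mean of $u$ on $X_T$. Multiply \eqref{eq:linear} by the
bounded function $u-b$ and integrate by parts over $[T,T']\times X$. This gives
\begin{align*}
\int_T^{T'}I&\leq C\int_{X_T\cup X_{T'}}|u-b|\,|du|+Ce^{-T}\\
&\leq C\bigl(I(T)+I(T')^{1/2}+e^{-T}\bigr),
\end{align*}
where the second line uses the Poincar\'e inequality on the connected manifold
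$X_T$. Since $I$ is bounded, $E(T)=\int_T^\infty I$ is finite. We may thus let
$T'\to\infty$ along a sequence on which $I(T')\to0$, and obtain
\[
2\lambda E\leq-E'+e^{-T}
\]
for some $\lambda\in(0,\frac14]$. Then $(e^{2\lambda T}E)'\leq e^{-T/2}$, and so
$E(T)\leq Ce^{-2\lambda T}$.

By the Poincar\'e inequality on $[T-1,T+1]\times X$, the function $u$ differs
there from a constant by at most $Ce^{-\lambda T}$ in $L^2$. This difference
solves \eqref{eq:linear}, which we regard as a linear, uniformly elliptic
equation whose coefficients are bounded in every $C^k$. Interior estimates bound
all its derivatives on $X_T$ by $C_ke^{-\lambda T}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:acyl}]
Theorem~\ref{thm:yau} provides K\"ahler forms $\omega_\eps+dd^cu_\eps$ on $Z$
with $n$th power $\mu_\eps$; normalise them by $\sup u_\eps=0$. By \eqref{eq:h},
\eqref{eq:error} and Proposition~\ref{prop:c0}, the functions $u_\eps$ are
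uniformly bounded. By Lemma~\ref{lem:bounded} the estimates of
Proposition~\ref{prop:higher} hold uniformly in $\eps$. So along some sequence
$\eps\to0$ the $u_\eps$ converge, smoothly on compact subsets of $V$, to a
function $u$ that is bounded with all derivatives with respect to $\omega_0$.
The form $\omega=\omega_0+dd^cu$ satisfies
\[
C^{-1}\omega_0\leq\omega\leq C\omega_0,\qquad\omega^n=\mu .
\]
Thus $(\omega,\Omega)$ is a complete Calabi--Yau structure with
$\omega\in\kk|_V$. By \eqref{eq:model} and Proposition~\ref{prop:decay}, the
closed forms $\omega-\omega_\infty$ and $\Omega-\Omega_\infty$ are
$O(e^{-\lambda t})$. Lemma~\ref{lem:primitive} supplies the primitives required
by Definition~\ref{def:acyl}.
\end{proof}

\section{Weak Fano 3--folds}
\label{sec:fano}

\subsection{Anticanonical pencils}

The following is \cite[Proposition~4.24]{chnp}. Viewing the blow-up as the graph
of the pencil makes the statement about K\"ahler classes immediate.

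\begin{prop}\label{prop:pencil}
Let $Y$ be a compact K\"ahler 3--fold, and $S$ a smooth member of a pencil in
$\acls Y$ whose base scheme is a smooth curve $B$. Then the blow-up $Z$ of $Y$
along $B$ is K\"ahler, is projective if $Y$ is, and has a map
$f\colon Z\to\PP^1$ whose fibres are anticanonical. The fibre $f^*(\infty)$ is
the proper transform of $S$ and is isomorphic to $S$. For every K\"ahler class
on $Y$ there is one on $Z$ with the same restriction to $S$.
\end{prop}

\begin{proof}
Let the sections $s,s'$ span the pencil, with $S=\{s=0\}$. Their differentials
are independent along $B$, so
\[
Z=\{(y,[w_0:w_1])\in Y\times\PP^1\mid w_0s(y)=w_1s'(y)\}.
\]
Let $f$ be the second projection. Its fibre over $\infty=[1:0]$ is
$S\times\{\infty\}$, and adjunction gives $K_Z=f^*\oo(-1)$. For the remaining
claims, restrict product K\"ahler forms or ample bundles from $Y\times\PP^1$.
\end{proof}

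A \emph{weak Fano} 3--fold is a smooth projective 3--fold $Y$ with $-K_Y$ nef
and $(-K_Y)^3>0$. For such $Y$, Kawamata--Viehweg vanishing
\cite[Theorem~2.64]{km} gives $H^i(Y,\oo_Y)=0$ for $i>0$. Moreover $Y$ is simply
connected: see Takayama~\cite{takayama}.

The words ``almost any'' in~\cite{chnp} refer to the hypothesis on $S$ and $S'$
in the next theorem, which is the standing assumption there. By Bertini's
theorem it holds whenever $\acls Y$ has no base points, and the few
anticanonical models with base points are classified by
Jahnke--Radloff~\cite{jr}.

\begin{theorem}\label{thm:weakfano}
Let $Y$ be a weak Fano 3--fold, and let $S,S'\in\acls Y$ be smooth divisors that
meet transversally. Let $Z$ be the blow-up of $Y$ along $S\cap S'$, and $V$ the
complement in $Z$ of the proper transform of $S$.
\begin{enumerate}
\item[(i)] $S$ is a K3 surface.
\item[(ii)] Let $(\omega_S,\Omega_S)$ be any Calabi--Yau structure on $S$ such
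that $[\omega_S]$ is the restriction of a K\"ahler class on $Y$, or more
generally on $Z$. Then $V$ has an ACyl Calabi--Yau structure with limit
\eqref{eq:cyl}.
\item[(iii)] $V$ is simply connected, and these structures have holonomy
$\mathrm{SU}(3)$.
\end{enumerate}
\end{theorem}

By (i) and Theorem~\ref{thm:yau}, every K\"ahler class on $Y$ or $Z$ gives rise
to a structure on $S$ as in (ii).

\begin{proof}
By adjunction $K_S$ is trivial. By Serre duality $H^i(Y,K_Y)=0$ for $i<3$, so
the sequence $0\to K_Y\to\oo_Y\to\oo_S\to0$ gives $h^0(\oo_S)=1$ and
$h^1(\oo_S)=0$. This proves (i). In particular $S$ is connected, and (ii)
follows from Proposition~\ref{prop:pencil} and Theorem~\ref{thm:acyl}.

For (iii) we use the familiar argument from the Fano case~\cite{kovalev}. Since
$\pi_1(Z)=\pi_1(Y)$ is trivial, $\pi_1(V)$ is normally generated by a small loop
around $S$. The curve $S\cap S'$ is nonempty because $(-K_Y)^3>0$. An
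exceptional $\PP^1$ over one of its points meets $S$ once, transversally, so the
loop bounds a disc in $V$. Thus $V$ is simply connected.

If the holonomy were reducible, the de~Rham theorem would split off a complete,
simply connected, Ricci-flat K\"ahler factor of complex dimension one, that is,
a flat $\C$. This is impossible, because $V$ has linear volume growth. An
irreducible Ricci-flat manifold of dimension six is not locally symmetric, so
its holonomy is on Berger's list \cite[Chapter~10]{besse}. The only entry of the
list in this dimension that lies in $\mathrm{SU}(3)$ is $\mathrm{SU}(3)$ itself.
\end{proof}

\subsection{The remaining weak Fano 3--folds}

This completes the proof of the existence result of~\cite{chnp}. For
completeness we note that the excluded 3--folds can be treated by blowing up
several curves in turn, as in Kovalev--Lee~\cite{kovalevlee} and
\cite[Proposition~4.25]{chnp}. We need two further results. First, every weak
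Fano 3--fold has a smooth anticanonical divisor
(Paoletti~\cite[Proposition~2.1]{paoletti}, building on work of Reid). Second, a
nef and big divisor on a K3 surface either moves without base points, or is
linearly equivalent to $gF+\Gamma$ with $g\geq 2$, $F$ a smooth elliptic curve
and $\Gamma$ a smooth rational curve (Saint-Donat~\cite{saintdonat}).

\begin{prop}
Every weak Fano 3--fold $Y$ can be blown up along a sequence of smooth curves to
give a projective 3--fold $Z$ with a map $f\colon Z\to\PP^1$, such that
$S=f^*(\infty)$ is a smooth anticanonical K3 surface. Consequently
$Z\setminus S$ has ACyl Calabi--Yau structures.
\end{prop}

\begin{proof}
Take a smooth $S\in\acls Y$; it is a K3 surface as before. By Saint-Donat's
result and Bertini's theorem, $-K_Y|_S\sim B_1+\dots+B_k$ for smooth curves
$B_i$, not necessarily distinct. Since $H^1(Y,\oo_Y)=0$, this sum is cut out on
$S$ by some $S'\in\acls Y$. Let $\pi$ be the blow-up of $B_1$, with exceptional
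divisor $E$. Then $\pi^*S-E$ and $\pi^*S'-E$ are effective and anticanonical.
The first is isomorphic to $S$, and the second cuts out $B_2+\dots+B_k$ on it.
After $k$ such steps the two divisors are disjoint, so they span a pencil
without base points, which defines $f$. Now apply Theorem~\ref{thm:acyl} with
any K\"ahler class on $Z$.
\end{proof}

\end{document}
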